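\documentclass[twocolumn,aps,prl]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact Bounds on the Collective Modes of an Elongated Unitary Fermi Gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive exact results for the axial oscillations of a highly elongated Fermi gas at unitarity, for every mode order $k$ and every temperature. The frequencies of the 1D first sound equation obey $\omega_k^2/\omega_z^2=(k+1)(k+5)/5-k(k-1)\epsilon_k/2$, where $\epsilon_k$ lies between the extreme values taken in the cloud by the 1D Landau-Placzek ratio $c_p/c_v-1$. Thermodynamic stability alone thus forces all the frequencies with $k\ge2$ below their zero-temperature values. We then bound the error of the 1D description itself. For arbitrary viscosity, thermal conductivity and superfluid density, the solution of the radially resolved two-fluid equations departs from a 1D mode no faster than an explicit rate, which is also the leading damping due to radial gradients. This supplies an \emph{a priori} justification of 1D hydrodynamics in a regime where the usual criterion for its validity fails.
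\end{abstract}

\maketitle

The frequencies of collective oscillations are among the most precisely measured properties of trapped quantum gases \cite{Giorgini}. They test the equation of state (EOS) only as far as the hydrodynamic theory used to interpret them is under control. With experimental uncertainties of a few permille, it becomes important to know which predictions hold for any EOS and how large the errors of the standard approximations can be.

The unitary Fermi gas is a natural place to ask these questions. Its EOS has been measured \cite{Ku}, and its lowest modes are fixed by scale invariance \cite{HouScaling}. Tey \emph{et al.} \cite{Tey} showed that the higher-nodal axial modes of an elongated cloud depend on temperature. They gave the whole spectrum at $T=0$ and in the classical limit, and a variational formula for the $k=2$ mode in between. The formula was extended to $k=3$ \cite{Hou,Sanchez}, and Liu and Hu \cite{LiuHu} solved the coupled equations for first and second sound numerically with a model superfluid density. These works, like the extraction of the superfluid fraction from second sound \cite{Sidorenkov}, use the 1D reduction of Bertaina \emph{et al.} \cite{Bertaina}. Its standard condition is $\eta\gg mn_{n1}\omega$, where $\eta$ is the shear viscosity and $mn_{n1}$ the normal mass per unit length. In the experiment the two sides were comparable, and the reduction was supported only by the outcome \cite{Tey}. Its failure was later suggested as a cause of the deviations seen for $k=3$ \cite{Sanchez}. To our knowledge its error has not been calculated.

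In this Letter, we prove two-sided bounds on all the first sound frequencies at all temperatures. They contain the two known spectra as cases of equality. We also control the three approximations behind the result of Ref.~\cite{Tey}: the variational ansatz, the equality of the normal and superfluid velocities, and the neglect of radial gradients. For the last one we obtain an inequality that holds for any values of the transport coefficients, on both sides of the superfluid transition.

We start from Landau's linearized equations with dissipation \cite{Khalatnikov}. At equilibrium the local chemical potential is $\mu=\mu_1(z)-m\omega_r^2r^2/2$, with $\mu_1=\mu_0-m\omega_z^2z^2/2$. The density is $n=n_n+n_s$, the entropy density is $s$, and the pressure is $P$. An index 1 on these quantities denotes the integral over a cross section. We consider axially symmetric motion with frequency of order $\omega_z$, in the limit $\omega_z/\omega_r\to0$ at fixed $\eta/mn_1\omega_z$ and $\kappa/k_Bn_1\omega_z$, where $\kappa$ is the thermal conductivity. Radial lengths and velocities are smaller than axial ones by $\omega_z/\omega_r$. Radial inertia, axial transport and bulk viscosity then enter at relative order $\omega_z^2/\omega_r^2$, and one is left with
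\begin{subequations}\label{full}
\begin{align}
&\partial_t\delta n+\partial_z(n_nv_n+n_sv_s)+\nabla_r(n_nw_n+n_sw_s)=0,\\
&\partial_t\delta s+\partial_z(sv_n)+\nabla_r(sw_n)=\nabla_r(\kappa\,\partial_r\delta T)/T,\\
&mn_n\partial_tv_n+n_n\partial_z\delta\mu+s\,\partial_z\delta T=\nabla_r(\eta\,\partial_rv_n),\\
&n_s(m\partial_tv_s+\partial_z\delta\mu)=0,\\
&n_n\partial_r\delta\mu+s\,\partial_r\delta T=0,\qquad n_s\partial_r\delta\mu=0.\label{radial}
\end{align}
\end{subequations}
Here $v_{n,s}$ and $w_{n,s}$ are the axial and radial velocities, and $\nabla_rg=r^{-1}\partial_r(rg)$. The coefficients $\eta$ and $\kappa$ are arbitrary positive functions of position. Equations (\ref{full}) retain the full radial dependence of all the fields. We assume only that $P(\mu,T)$ is scale invariant and thermodynamically stable, that the density is continuous, and that the gas becomes classical in the wings.

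The 1D formulation \cite{Bertaina,Hou} takes $v_{n,s}$, $\delta\mu$ and $\delta T$ to be independent of $r$. With primes for $z$ derivatives, radial integration gives
\begin{equation}\label{oneD}
\begin{gathered}
\partial_t\delta n_1=-(n_{n1}v_n+n_{s1}v_s)',\quad \partial_t\delta s_1=-(s_1v_n)',\\
m\partial_tv_n=-\delta\mu'-\frac{s_1}{n_{n1}}\delta T',\quad m\partial_tv_s=-\delta\mu'.
\end{gathered}
\end{equation}
Above the critical temperature $T_c$, or below it if one imposes $v_n=v_s=v$, they reduce to the first sound equation of Ref.~\cite{Tey}. We write it as
\begin{equation}\label{first}
Lv\equiv-hv''+zv'=\Lambda v,\qquad \frac{\omega^2}{\omega_z^2}=1+\frac75\Lambda,
\end{equation}
with $h=P_1/m\omega_z^2n_1$. Since $P_1'=-zP_1/h$, this is the Sturm-Liouville problem $-(P_1v')'=\Lambda(P_1/h)v$. For $T>0$ the function $h$ is positive and bounded, and $P_1$ has Gaussian tails. The mode $v_k$ has $k$ nodes and parity $(-1)^k$.

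Our results are expressed through the Landau-Placzek ratio $\epsilon=\bar c_{p1}/\bar c_{v1}-1$ of the 1D specific heats per particle, which is known as a measure of the coupling between the two sounds \cite{HuNJP,LiuHu}. The 1D thermodynamic functions of Ref.~\cite{Hou} satisfy $n_1=\partial_\mu P_1$ and
\begin{equation}\label{thermo}
\begin{gathered}
1+\epsilon=\frac{7P_1\,\partial_\mu n_1}{5n_1^2},\\
T\bar s_1=\frac{7P_1}{2n_1}-\mu_1,\qquad T\bar c_{p1}=\frac{35P_1}{4n_1}\,\epsilon,
\end{gathered}
\end{equation}
where $\bar s_1=s_1/n_1$ depends only on $T/n_1^{2/5}$. It follows that
\begin{equation}\label{hprime}
h'=-2\alpha z,\quad \alpha=\frac{2-5\epsilon}{14},\quad T\partial_\mu\bar s_1=-\frac52\epsilon .
\end{equation}
Stability requires $\epsilon\ge0$. One has $\epsilon=0$ at $T=0$ and $\epsilon=2/5$ in a classical gas.

Let $\epsilon_-$ and $\epsilon_+$ be the infimum and the supremum of $\epsilon(z)$. Our first result is that, for every $k\ge2$, the frequencies of Eq.~(\ref{first}) satisfy
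\begin{equation}\label{main1}
\begin{gathered}
\frac{\omega_k^2}{\omega_z^2}=\frac{(k+1)(k+5)}{5}-\frac{k(k-1)}{2}\,\epsilon_k,\\
\epsilon_-\le\epsilon_k\le\epsilon_+ .
\end{gathered}
\end{equation}
Both inequalities are strict unless $\epsilon$ is constant. The values $\epsilon=0$ and $2/5$ give back the two spectra of Ref.~\cite{Tey}. At any $T>0$ one has $\epsilon\to2/5$ in the wings, and hence $\epsilon_k>0$. No stable EOS can therefore bring one of these frequencies up to its $T=0$ value. A frequency below the classical value requires $\bar c_{p1}/\bar c_{v1}>7/5$ somewhere in the cloud.

To prove Eq.~(\ref{main1}), first consider a constant ratio $\epsilon_0\ge0$, with $\alpha_0=(2-5\epsilon_0)/14$. Then $h=H-\alpha_0z^2$ with $H$ constant. Equation (\ref{first}) has a polynomial solution $F_k(z,H)$ with eigenvalue $\Lambda_k^0=k+k(k-1)\alpha_0$, which is Eq.~(\ref{main1}) with $\epsilon_k=\epsilon_0$. Such solutions are familiar for polytropic gases \cite{DeRosi,Stein}. They are rescaled Gegenbauer polynomials \cite{Szego}, with $F_0=1$, $F_1=z$, $F_{j+1}=zF_j-q_jHF_{j-1}$ and
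\begin{equation}
q_j=\frac{j[1+(j-2)\alpha_0]}{[1+(2j-1)\alpha_0][1+(2j-3)\alpha_0]} .
\end{equation}
Assume for the moment that $1+(2k-3)\alpha_0>0$. Then $q_1,\dots,q_{k-1}$ are positive, so the zeros are real and simple for $H>0$. Thus
\begin{equation}
F_k=z^{k-2l}\prod_{i=1}^{l}(z^2-a_iH),\qquad l=\lfloor k/2\rfloor,
\end{equation}
with distinct $a_i>0$. Moreover $\alpha_0a_i<1$, since for $\alpha_0>0$ the zeros lie inside the interval of orthogonality $h>0$. The logarithmic derivative $Y=\partial_zF_k/F_k$ has the essential property
\begin{equation}\label{mono}
\partial_HY=\sum_{i=1}^l\frac{2a_iz}{(z^2-a_iH)^2}>0\qquad(z>0).
\end{equation}

For the actual cloud we let $H$ depend on position, $H(z)=h(z)+\alpha_0z^2$. By Eq.~(\ref{hprime}), $H'=5z(\epsilon-\epsilon_0)/7$. We compare $v_k$ with $F_k$ through the Pr\"ufer angles \cite{Prufer} defined by $\cot\theta=v_k'/v_k$ and $\cot\Theta=Y(z,H(z))$, with lengths in any fixed unit. Both are continuous for $z\ge0$ and start from $\pi/2$ for even $k$ and from $0$ for odd $k$. Equation (\ref{first}) gives
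\begin{equation}\label{angles}
\begin{aligned}
\theta'&=G(\theta)+(\Lambda_k-\Lambda_k^0)\sin^2\theta/h,\\
\Theta'&=G(\Theta)-H'\sin^2\Theta\,\partial_HY,
\end{aligned}
\end{equation}
where $G(\theta)=\cos^2\theta+(\Lambda_k^0\sin^2\theta-z\sin\theta\cos\theta)/h$. The product $\sin^2\Theta\,\partial_HY$ is continuous and positive for $z>0$.

At large $z$ both angles lie between $l\pi$ and $(l+1)\pi$. For $\theta$ this follows from the number of nodes, because $\theta'=1$ at each of them. The angle $\Theta$ is a continuous function on the quadrant $z\ge0$, $h>0$. For $z>0$ it is a multiple of $\pi$ only on the $l$ parabolas $h=(1/a_i-\alpha_0)z^2$. Following a line of constant $H>0$ shows that it equals $\pi,\dots,l\pi$ on them in turn. Since $h(z)$ is bounded, the actual profile ends below the last parabola.

Suppose now that $\sigma(\epsilon-\epsilon_0)\ge0$ everywhere, with $\sigma=\pm1$ and $\epsilon\not\equiv\epsilon_0$, and that $\sigma(\Lambda_k-\Lambda_k^0)\ge0$. By Eq.~(\ref{angles}), $\sigma(\theta-\Theta)$ starts from zero and obeys a linear equation with a nonnegative source that does not vanish identically. It is therefore positive at large $z$, and so is $\sigma(Y-v_k'/v_k)$. In that region take $v_k>0$, and set $U=\exp\int^zY\,dz$ and $W=P_1(v_kU'-Uv_k')$. Then $\sigma W>0$ and
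\begin{equation}
W'=P_1v_kU\left[(\Lambda_k-\Lambda_k^0)/h+H'\partial_HY\right],
\end{equation}
so $\sigma W$ cannot decrease. On the other hand $Y=O(1/z)$, so $U$ and $U'$ grow at most as powers. Since $\int n_1v_k^2$ and $\int P_1v_k'^2$ are finite, $W$ is integrable. This contradiction shows that $\sigma(\Lambda_k-\Lambda_k^0)<0$.

The choices $\epsilon_0=\epsilon_\mp$ give the two inequalities. For $\epsilon_-\le2/5$ one has $\alpha_0\ge0$, and our restriction on $k$ is empty. For $\epsilon_+>2/5$ it fails beyond some order $k_*\ge1$. But $\Lambda^0_{j+1}-\Lambda^0_j=1+2j\alpha_0<0$ for $j\ge k_*$, while $\Lambda_j$ increases with $j$, and $\Lambda_1=\Lambda_1^0$. The bound therefore extends to all $k$, which completes the proof.

Equation (\ref{main1}) also yields an error bar for the variational formula of Ref.~\cite{Tey}, which by itself is only an upper bound. That formula is the Rayleigh quotient of $p=z^2-{\rm const}$, with $\int n_1p=0$. Expand $p=\sum d_jv_j$ over the normalized modes $j=2,4,\dots$. Since $(Lp)'=(2+2\alpha)p'$, one has
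\begin{equation}
\sum_j\Lambda_j^{1+i}d_j^2=\int dz\,P_1p'^2(2+2\alpha)^i,\quad i=0,1,2.
\end{equation}
With weights $\Lambda_jd_j^2$, the numbers $\Omega_j=\omega_j^2/\omega_z^2$ thus have mean $21/5-\langle\epsilon\rangle$ and variance $\langle\epsilon^2\rangle-\langle\epsilon\rangle^2$. The brackets denote axial averages with weight $z^2P_1$. Equation (\ref{main1}) gives $\Omega_4\ge9-6\epsilon_+$. Following Temple \cite{Temple}, we average $(\Omega_j-\Omega_2)(\Omega_j-9+6\epsilon_+)\ge0$ and find, for $\epsilon_+<4/5$,
\begin{equation}\label{temple}
0\le\epsilon_2-\langle\epsilon\rangle\le\frac{\langle\epsilon^2\rangle-\langle\epsilon\rangle^2}{24/5-6\epsilon_++\langle\epsilon\rangle}.
\end{equation}
By the Schwarz inequality the variational value lies between $\Omega_2$ and the mean. Its error is thus at most the right-hand side of Eq.~(\ref{temple}).

At high temperature $\epsilon_k$ can be found for all $k$. Let $\zeta=z\sqrt{\beta m\omega_z^2}$, with $\beta=1/k_BT$. The virial expansion multiplies the classical $h$ by $1-(b_2/2)e^{\beta\mu_0-\zeta^2/2}$, where $b_2=3\sqrt2/8$ \cite{Hou}. The unperturbed modes are the Hermite polynomials ${\rm He}_k(\zeta)$, and $\int e^{-\zeta^2}{\rm He}_k{\rm He}_{k-2}\,d\zeta=-\sqrt\pi\,(2k-3)!!/2^{k-1}$. To first order in the fugacity,
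\begin{equation}
\epsilon_k=\frac25+\frac{21}{20}\frac{(2k-3)!!}{(2k)!!}\,e^{\beta\mu_0}.
\end{equation}
Every higher-nodal frequency therefore approaches its classical value from below, as noticed for $k=2,3$ in Refs.~\cite{Tey,Sanchez}.

The two remaining approximations are governed by the curvature $v_k''$. Equation (\ref{first}) implies $(hP_1v_k'')'=(1-\Lambda_k)P_1v_k'$. Multiplying by $v_k'$ and integrating gives
\begin{equation}\label{curv}
\frac{\int dz\,n_1c_1^4\,v_k''^2}{\int dz\,n_1v_k^2}=(\omega_k^2-\omega_z^2)\Big(\omega_k^2-\frac{12}5\omega_z^2\Big)\equiv K_k,
\end{equation}
where $mc_1^2=7P_1/5n_1$.

Below $T_c$ the two fluids do not stay locked together. Consider the solution of Eqs.~(\ref{oneD}) that starts from $v_n=v_s=v_k$ and $\delta\mu=\delta T=0$. It is a superposition of coupled modes, orthogonal with respect to the kinetic energy. At $t=0$ one has $\partial_t\delta T=-2Tv_k'/5$, and
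\begin{equation}
\begin{aligned}
n_{n1}\ddot v_n+n_{s1}\ddot v_s&=-\omega_k^2n_1v_k,\\
m(\ddot v_n-\ddot v_s)&=\frac{2Ts_1}{5n_{n1}}v_k''.
\end{aligned}
\end{equation}
The mean of $\omega^2$ over the superposition follows from the projection of $(\ddot v_n,\ddot v_s)$ on the initial velocities. The mean of $\omega^4$ follows from its squared norm, in which the relative motion has weight $n_{n1}n_{s1}/n_1$. Using Eq.~(\ref{thermo}) we obtain the sum rules
\begin{equation}\label{sumrule}
\overline{\omega^2}=\omega_k^2,\qquad
\overline{\omega^4}-\omega_k^4=\frac{\int dz\,n_1\epsilon\,c_1^2c_2^2\,v_k''^2}{\int dz\,n_1v_k^2},
\end{equation}
where $mc_2^2=T\bar s_1^2n_{s1}/\bar c_{p1}n_{n1}$. Equation (\ref{main1}) thus holds exactly for the centroid of the coupled spectrum, whatever the superfluid density and even at avoided crossings with second sound. By Eq.~(\ref{curv}) the variance is at most $K_k\max_z(\epsilon c_2^2/c_1^2)$. The same parameter $\epsilon c_2^2/c_1^2$ controls the coupling in uniform matter \cite{HuNJP}.

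We now remove the 1D assumption. For a solution $\Psi$ of Eqs.~(\ref{full}) define the energy norm
\begin{equation}
\begin{split}
\|\Psi\|^2=\int d^3r\,\big(&mn_n|v_n|^2+mn_s|v_s|^2\\
&+\delta\mu^*\delta n+\delta T^*\delta s\big),
\end{split}
\end{equation}
and the associated scalar product $(\cdot,\cdot)$. The norm is positive because $(\delta n,\delta s)$ is obtained from $(\delta\mu,\delta T)$ by the Hessian of $P$. In its time derivative the axial terms cancel after integration by parts, and the terms with $w_{n,s}$ cancel by Eq.~(\ref{radial}). Hence
\begin{equation}\label{energy}
\begin{gathered}
\partial_t\|\Psi\|^2=-2D,\\
D=\int d^3r\left(\eta|\partial_rv_n|^2+\frac\kappa T|\partial_r\delta T|^2\right).
\end{gathered}
\end{equation}

Let $\Phi e^{-i\omega t}$, with $\|\Phi\|=1$, be any mode of the coupled 1D equations (\ref{oneD}), of first or second sound nature. We mark its fields by hats and regard $\hat v_{n,s}$, $\delta\hat\mu$ and $\delta\hat T$ as 3D fields independent of $r$. Define
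\begin{align}
A&=\delta\hat T'\int_r^\infty 2\pi\rho\,d\rho\,\Big(s-\frac{s_1}{n_{n1}}n_n\Big),\label{A}\\
B&=n_1(\mu)\,\bar c_{v1}(\mu)\Big(\frac25\hat v_n'-i\omega\frac{\delta\hat T}{T}\Big).\label{B}
\end{align}
In Eq.~(\ref{B}) the 1D functions are evaluated at the local chemical potential $\mu(r,z)$ instead of $\mu_1$. This expression applies in the normal region, and we set $B=0$ in the superfluid core. Finally, let
\begin{equation}\label{Gamma}
\Gamma=\int dz\int_0^\infty\frac{dr}{2\pi r}\left(\frac{|A|^2}{\eta}+\frac{T|B|^2}{\kappa}\right).
\end{equation}
Our second result concerns the exact solution of Eqs.~(\ref{full}) with $\Psi(0)=\Phi$. Its amplitude $C(t)=e^{i\omega t}(\Phi,\Psi(t))$, which equals 1 in the 1D theory, obeys at all times
\begin{equation}\label{main2}
|1-C|^2\le\frac{\Gamma t}{2}\left(1-|C|^2\right).
\end{equation}
No expansion in $1/\eta$ or $1/\kappa$ is involved. Equation (\ref{main2}) confines $C$ to a disk in the complex plane. For $\Gamma t<2$ it gives
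\begin{equation}\label{disk}
|C|\ge\frac{2-\Gamma t}{2+\Gamma t},\qquad|\arg C|\le\arcsin\frac{\Gamma t}{2}.
\end{equation}
Over times short compared with $1/\Gamma$, radial gradients can thus add at most $\Gamma$ to the damping rate and shift the frequency by at most $\Gamma/2$.

For the proof we differentiate $C$, use Eqs.~(\ref{full}) and integrate by parts in $z$. The radial divergences drop out because they multiply functions of $z$ alone. The coefficient of $v_s$ vanishes by Eqs.~(\ref{oneD}), and
\begin{equation}
\dot C=e^{i\omega t}\int d^3r\,(f^*v_n+g_n^*\delta\mu+g_s^*\delta T),
\end{equation}
with
\begin{equation}
\begin{aligned}
f&=(s-n_ns_1/n_{n1})\,\delta\hat T',\\
g_n&=\partial_z(n_n\hat v_n+n_s\hat v_s)-i\omega\,\delta\hat n,\\
g_s&=\partial_z(s\hat v_n)-i\omega\,\delta\hat s .
\end{aligned}
\end{equation}
Each of these functions has zero integral over a cross section. For such a function $g$, set $\{g\}=\int_r^\infty2\pi\rho\,g\,d\rho$, so that $\int d^2r\,g^*u=\int dr\,\{g\}^*\partial_ru$ for any field $u$. Clearly $\{f\}=A$. By Eq.~(\ref{radial}), $\partial_r\delta\mu$ and $\partial_r\delta T$ vanish in the core, while $\partial_r\delta\mu=-(s/n)\partial_r\delta T$ outside it. There the coefficient of $\partial_r\delta T$ is the conjugate of $\{g_s\}-(s/n)\{g_n\}$.

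For harmonic confinement $\{n\}=n_1(\mu)$ and $\{s\}=s_1(\mu)$, and $s/n=(\partial s_1/\partial n_1)_T$ at the same $\mu$. The terms proportional to $\delta\hat\mu$ and $\hat v_n$ therefore cancel in $\{g_s\}-(s/n)\{g_n\}$, leaving
\begin{equation}
\Big[s_1-n_1\Big(\frac{\partial s_1}{\partial n_1}\Big)_T\Big]\hat v_n'-i\omega\Big(\frac{\partial s_1}{\partial T}\Big)_{n_1}\delta\hat T .
\end{equation}
This equals $B$, because $\bar s_1$ is a function of $T/n_1^{2/5}$. We arrive at the exact relation
\begin{equation}\label{Cdot}
\dot C=e^{i\omega t}\int dz\,dr\,(A^*\partial_rv_n+B^*\partial_r\delta T),
\end{equation}
and the Schwarz inequality gives $|\dot C|^2\le\Gamma D$. With Eq.~(\ref{energy}),
\begin{equation}
|1-C|^2\le t\int_0^t|\dot C|^2dt\le\frac{\Gamma t}2\left(1-\|\Psi\|^2\right).
\end{equation}
Since $|C|\le\|\Psi\|$, Eq.~(\ref{main2}) follows.

The inequality $|\dot C|^2\le\Gamma D$ holds for any solution. Apply it to an eigenmode of Eqs.~(\ref{full}) with complex frequency $\omega+\Delta\omega-i\gamma$, for which $D=\gamma\|\Psi\|^2$. In terms of the overlap $Z=|(\Phi,\Psi)|^2/\|\Psi\|^2$,
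\begin{equation}
Z\,(\Delta\omega^2+\gamma^2)\le\Gamma\gamma .
\end{equation}
This turns into an inequality the expectation of Ref.~\cite{Tey} that a violation of the 1D condition must show up as damping.

The rate $\Gamma$ cannot be replaced by a smaller one at large $\eta$ and $\kappa$. To leading order in their inverses we may insert $\Psi=C\Phi e^{-i\omega t}$ into the time and axial derivatives in Eqs.~(\ref{full}). Integration from $r$ to infinity gives $2\pi r\eta\,\partial_rv_n=-ACe^{-i\omega t}$ and $2\pi r\kappa\,\partial_r\delta T=-TBCe^{-i\omega t}$. Equation (\ref{Cdot}) becomes $\dot C=-\Gamma C$, which saturates Eq.~(\ref{main2}) for $\Gamma t\ll1$. Thus $\Gamma$ is the leading damping due to radial gradients. Unlike ordinary hydrodynamic damping \cite{Kavoulakis}, it decreases as the transport coefficients grow, in analogy with Taylor dispersion in a pipe \cite{Taylor}.

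Above $T_c$ the rate can be bounded without knowing the mode. There $i\omega\,\delta\hat T=2Tv_k'/5$, so that $B=0$ and the thermal conductivity drops out. Equation (\ref{hprime}) gives $i\omega A=v_k''\,n_1(\mu)\int_\mu^{\mu_1}\epsilon\,d\mu$. The kinetic and potential parts of $\|\Phi\|^2$ are equal. With $V=\mu_1-\mu$ we find
\begin{equation}\label{Gnormal}
\Gamma_k=\frac{\displaystyle\int dz\,v_k''^2\int_0^\infty\frac{dV}{\eta V}\Big[n_1(\mu)\int_\mu^{\mu_1}\epsilon\,d\mu\Big]^2}{8\pi m\omega_k^2\int dz\,n_1v_k^2}.
\end{equation}
The dilute wings, where hydrodynamics is least reliable, are suppressed here by the square of the density. Let $\eta_-$ be the smallest viscosity in the cloud. The function $N(V)=n_1(\mu_1-V)$ decreases, so $VN(V)\le\int_0^VN\,dV$, and its full integral is $P_1$. The integral over $V$ in Eq.~(\ref{Gnormal}) is therefore at most $\epsilon_+^2P_1^2/2\eta_-$. Using $P_1=5mn_1c_1^2/7$ and Eq.~(\ref{curv}), we obtain
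\begin{equation}\label{universal}
\frac{\Gamma_k}{\omega_k}\le\frac{25\,\epsilon_+^2}{784\pi}\,\frac{K_k}{\omega_k^4}\,X_k,\qquad X_k=\frac{mn_1|_{z=0}\,\omega_k}{\eta_-}.
\end{equation}
The ratio $K_k/\omega_k^4$ is below 1 and increases with $\omega_k$. By Eq.~(\ref{main1}) it is at most $16/49$ for $k=2$ and $135/256$ for $k=3$.

In a classical gas $\eta$ is uniform, and the integral over $V$ equals $(n_1k_BT)^2/25\eta$. With $\int e^{-\zeta^2}{\rm He}_{k-2}^2\,d\zeta=\sqrt\pi\,(2k-5)!!/2^{k-2}$, Eq.~(\ref{Gnormal}) becomes
\begin{equation}\label{classical}
\frac{\Gamma_k}{\omega_k}=\frac{k(k-1)}{8\sqrt2\,\pi(7k+5)^2}\frac{(2k-5)!!}{(2k-4)!!}\,X_k .
\end{equation}
The coefficient of $X_k$ is $1.6\times10^{-4}$ for $k=2$ and $1.2\times10^{-4}$ for $k=3$. The usual criterion is $X_k\ll1$, but these two 1D frequencies remain accurate to a permille even at $X_k=10$.

As an illustration, consider the hottest clouds of Refs.~\cite{Tey,Sanchez}, with typically $3\times10^5$ atoms of $^6$Li at $T\simeq0.68\,\mu$K and $\omega_z=2\pi\times23.3\,$Hz. We approximate the profile by a Gaussian and take for $\eta_-$ the dilute-gas value $15(mk_BT)^{3/2}/32\sqrt\pi\hbar^2$ \cite{Bruun}. Then $X_2\simeq2.4$ and $X_3\simeq2.8$, so the usual criterion fails. Nevertheless Eq.~(\ref{classical}) gives $\Gamma_{2,3}\simeq0.1\,{\rm s}^{-1}$, corresponding to relative frequency errors of at most about $2\times10^{-4}$. If we assume about the EOS only that $\epsilon_+\le1/2$, Eq.~(\ref{universal}) limits the errors to about $0.1\%$ and $0.2\%$, and the rates to $0.6$ and $1.3\,{\rm s}^{-1}$. The measured damping rates are about $8\,{\rm s}^{-1}$ for $k=2$ \cite{Tey} and above $10\,{\rm s}^{-1}$ for $k=3$ \cite{Sanchez}. With these inputs, radial gradients explain neither the damping of the hot clouds nor an appreciable shift of their $k=3$ mode. The remaining candidates include axial transport, of order $\omega_z^2/\omega_r^2$, and the collisionless wings. Both lie outside Eqs.~(\ref{full}), and our bounds do not cover them.

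In conclusion, a single thermodynamic function, the 1D Landau-Placzek ratio, brackets the entire first sound spectrum of an elongated unitary Fermi gas. It also controls the error of the variational frequency, the mixing with second sound and, in the normal phase, the effect of radial gradients. The 1D two-fluid description obeys an explicit error bound for all values of the transport coefficients. Below $T_c$, Eq.~(\ref{main1}) refers to the centroid of the coupled modes, and the evaluation of Eq.~(\ref{Gamma}) requires the superfluid density. With that input it gives the radial damping of second sound as well, and so provides an error estimate for measurements of the superfluid fraction in elongated traps.

\end{document}
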